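\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{ethm}{Theorem}
\newtheorem{ecor}[ethm]{Corollary}
\newtheorem{eprop}[ethm]{Proposition}
\newtheorem{elem}[ethm]{Lemma}
\newtheorem{edefi}[ethm]{Definition}
\newtheorem{erem}[ethm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\title{Exact asymptotics for entropic interpolations\\ and heat kernels on RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the short-time behaviour of the heat kernel away from the diagonal on every $\RCD(K,N)$ space, collapsed or not. If $n$ is the essential dimension, then for almost every $x$ the function $t^{n/2}e^{\sd^2(x,\cdot)/2t}p_t(x,\cdot)$ converges in $L^2_{loc}$ to a positive limit. The limit is given by the Jacobian of polar coordinates, as in the formula of Minakshisundaram and Pleijel for smooth manifolds. The proof goes through the Schr\"odinger problem. We solve it asymptotically, in total variation, on any $\RCD(K,\infty)$ space, and we use convexity along entropic interpolations to replace $N$ by $n$ in the Li-Yau inequality at small scales.
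\end{abstract}

\noindent\textbf{R\'esum\'e} Nous \'etendons \`a tous les espaces $\RCD(K,N)$ l'\'equivalent en temps petit du noyau de la chaleur hors de la diagonale, au sens de la convergence $L^2_{loc}$. La preuve repose sur une solution asymptotique explicite du probl\`eme de Schr\"odinger et sur la convexit\'e le long des interpolations entropiques.

\section{Introduction}

Entropic interpolations connect the heat flow with optimal transport. In the theory of curvature bounds they have mostly served to carry estimates from the heat flow to the Wasserstein space. We use them in the opposite direction, to compute the short-time asymptotics of the heat kernel on nonsmooth spaces.

Our framework is a metric measure space $(X,\sd,\m)$ satisfying the $\RCD(K,N)$ condition \cite{AGMR,EKS}. It covers manifolds with Ricci curvature bounded from below, their Gromov-Hausdorff limits, and finite dimensional Alexandrov spaces. We write $T_t=e^{t\Delta/2}$ for the heat semigroup, $p_t(x,y)$ for its kernel, $H(\cdot|\cdot)$ for the relative entropy, and $H(\mu)=H(\mu|\m)$.

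\subsubsection*{Context of the Schr\"odinger problem}

The entropic cost with noise $\e>0$ between two probability measures is
\begin{equation}\label{cost}
\A^\e(\mu_0,\mu_1)=\e\inf_\pi H(\pi|R^\e)-\frac\e2\,[H(\mu_0)+H(\mu_1)],\qquad R^\e=p_\e\,\m\otimes\m,
\end{equation}
where $\pi$ ranges over the couplings of $\mu_0$ and $\mu_1$.

$\bullet$ As $\e\to0$, $\A^\e$ tends to $W_2^2/2$ \cite{Mik,Leo12}. The term of order $\e$ was identified, as a $\Gamma$-limit, in \cite{ADPZ,EMR}. See \cite{CT,NPPT} for further expansions and \cite{MTV} for metric spaces. In $\R^n$, the minimizer itself is approximated in \cite{Pal,MuP} under regularity assumptions on the Brenier map.

$\bullet$ L\'eonard \cite{Leo17} showed that the entropy is convex along entropic interpolations. Ripani \cite{Rip} brought in the dimension: on $\R^n$ the function $e^{-H/n}$ is concave along them, and the entropic cost satisfies an evolution variational inequality (EVI). Gigli and Tamanini \cite{GT} developed the calculus of these interpolations on $\RCD(K,N)$ spaces and proved their weak convergence to Wasserstein geodesics.

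\subsubsection*{Context of the heat kernel}

When one marginal is a Dirac mass there is only one coupling, and the small noise problem becomes a question on $p_t$ itself. On a smooth $n$-manifold with measure $\m=\theta\,\mathrm{vol}$ the answer is classical \cite{MP,Mol}. For $y$ outside the cut locus of $x$,
\begin{equation}\label{classical}
p_t(x,y)\underset{t\to0}{\sim}\frac{e^{-\sd^2(x,y)/2t}}{(2\pi t)^{n/2}}\;\frac1{\theta(x)\sqrt{J_x(y)}},\qquad
J_x(\exp_xv)=\frac{\theta(\exp_xv)}{\theta(x)}\det(d_v\exp_x).
\end{equation}
Two parts of this formula are known on $\RCD(K,N)$ spaces.

$\bullet$ The Gaussian bounds of Jiang, Li and Zhang \cite{JLZ} give Varadhan's formula $-2t\log p_t\to\sd^2$. This determines $p_t(x,y)$ up to a factor $e^{o(1/t)}$.

$\bullet$ Ambrosio, Honda and Tewodrose \cite{AHT} obtained the asymptotics on the diagonal by a blow-up argument, which applies whenever $\sd(x,y)=O(\sqrt t)$.

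To our knowledge no analogue of \eqref{classical} at fixed positive distance was available, even for Alexandrov spaces or noncollapsed Ricci limits. There are two obstacles.

$\rightarrow$ The parametrix construction applies the Laplacian to $J_x^{-1/2}$. Here $J_x$ is at best a measurable function, and on a collapsed space its existence has to be proved.

$\rightarrow$ Formula \eqref{classical} does not pass to limits. Convex polyhedra have $J_x=1$ almost everywhere, and they approximate the round sphere, on which $J_x=\sin\sd/\sd$.

\bigskip

Our main result, Theorem~\ref{main}, extends \eqref{classical} to every $\RCD(K,N)$ space. Let $n$ be the essential dimension and $\theta(x)=\lim_{r\to0}\m(B_r(x))/(\omega_nr^n)$. For almost every $x$, and for every $x$ in the noncollapsed case, the density of $\m$ in polar coordinates around $x$ is equivalent to a positive multiple of $r^{n-1}$ along almost every ray. This defines $J_x$, and
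$$
(2\pi t)^{n/2}\,e^{\sd^2(x,\cdot)/2t}\,p_t(x,\cdot)\;\xrightarrow[t\to0]{}\;\frac1{\theta(x)\sqrt{J_x}}\qquad\text{in }L^2_{loc}(\m).
$$
No neighbourhood of the cut locus or of the singular set is removed.

Two results on entropic interpolations lead to it. The first one, Theorem~\ref{wkb}, needs no dimension bound. If $\mu_0=\rho_0\m$ and $\mu_1=\rho_1\m$ have finite entropy and second moment, and $(\varphi,\psi)$ are Kantorovich potentials, then the minimizer in \eqref{cost} is asymptotic in total variation to
$$
\sqrt{\rho_0(x)\rho_1(y)}\;e^{(\psi(y)-\varphi(x))/\e}\,R^\e(dx\,dy).
$$
This transports the asymptotics along geodesics. The second one, Theorem~\ref{liyau}, is an averaged Li-Yau inequality with $n$ in place of $N$, whose error is summable over dyadic scales. It links the range $\sd=O(\sqrt t)$ to small fixed distances. The two results come respectively from an EVI-type inequality and from dimensional convexity, the two properties studied in \cite{Rip}.

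Section~\ref{setting} collects the known facts that we use. Section~\ref{results} contains the three theorems and their proofs, followed by geometric consequences (Corollary~\ref{cor}).

\section{Setting}\label{setting}

The space $(X,\sd)$ is complete, separable and not reduced to a point. The measure $\m$ has full support and is finite on bounded sets. We denote by $\|\cdot\|_2$ the norm of $L^2(\m)$.

\subsubsection*{The heat semigroup}

Assume that $(X,\sd,\m)$ is an $\RCD(K,\infty)$ space, and let $\Pi$ be the set of probability measures with finite second moment and finite entropy. The functional $H$ is lower semicontinuous for $W_2$. The semigroup $T_t$ preserves $\Pi$, is $W_2$-continuous in $t$, and has a symmetric Markov kernel $p_t$ \cite{AGMR}. Two measures $\mu_0,\mu_1\in\Pi$ are joined by a unique geodesic $(\mu_s)$ \cite{RS}, and
\begin{equation}\label{convex}
F(s)=H(\mu_s)-\frac K2\,s^2\,W_2^2(\mu_0,\mu_1)
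\end{equation}
is convex. Being lower semicontinuous, $F$ is continuous on $[0,1]$. Wang's log-Harnack inequality \cite{Wan}, proved in this setting in \cite[Section 4]{AGS15}, reads
\begin{equation}\label{harnack}
H\big(p_t(y,\cdot)\m\,\big|\,p_t(x,\cdot)\m\big)\le c(t)\,\sd^2(x,y),\qquad
c(t)=\frac{K}{2(e^{Kt}-1)}=\frac1{2t}-\frac K4+O(t),
\end{equation}
with $c(t)=1/2t$ if $K=0$.

We also use the integral maximum principle of Davies and Grigor'yan \cite{Dav,Gri}. We recall the argument, since our weights are only measurable.

\begin{eprop}[Integral maximum principle]\label{dg}
Let $t>0$, and let $\varphi:X\to\R\cup\{+\infty\}$ and $\psi:X\to\R\cup\{-\infty\}$ be Borel functions with $\psi(y)\le\varphi(z)+\sd^2(z,y)/2t$ for all $y,z$. Then
$$
\|e^{\psi}\,T_t(e^{-\varphi}u)\|_2\le\|u\|_2,\qquad u\in L^2(\m).
$$
\end{eprop}

\begin{proof}
By monotone convergence, it is enough to take $u\ge0$ vanishing outside a bounded set on which $\varphi$ is bounded, and to estimate the norm on a bounded set $Y$ on which $\psi$ is bounded. The function
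$$
\xi_0=\max\Big\{-M,\ \sup_{y\in Y}\big[\psi(y)-\sd^2(\cdot,y)/2t\big]\Big\}
$$
is bounded and Lipschitz, and $\xi_0\le\varphi$ on $\{u>0\}$ for $M$ large. Its Hopf-Lax evolution $\xi_s=\inf_z[\xi_0(z)+\sd^2(z,\cdot)/2s]$ is bounded and Lipschitz on $[0,t]\times X$, and $\partial_s\xi_s+\frac12|\nabla\xi_s|^2\le0$ almost everywhere \cite{AGS14}. Moreover $\xi_t\ge\psi$ on $Y$. With $f_s=T_s(e^{-\varphi}u)$, the conclusion follows from
$$
\frac d{ds}\int e^{2\xi_s}f_s^2\,d\m=\int e^{2\xi_s}\big(2f_s^2\,\partial_s\xi_s-|\nabla f_s|^2-2f_s\nabla f_s\cdot\nabla\xi_s\big)d\m
\le-\int e^{2\xi_s}|\nabla f_s+f_s\nabla\xi_s|^2d\m .
$$
\end{proof}

\subsubsection*{Entropic cost and entropic interpolations}

Let $\mu_0,\mu_1\in\Pi$. For a coupling $\pi$ with conditional laws $\pi^x$,
\begin{equation}\label{chain}
H(\pi|R^\e)=H(\mu_0)+\int H\big(\pi^x\,\big|\,p_\e(x,\cdot)\m\big)\,\mu_0(dx),
\end{equation}
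and the same holds with the two variables exchanged. The cost $\A^\e$ is symmetric. It is finite by Lemma~\ref{evi} below, so by compactness and strict convexity there is a unique minimizer $\pi^\e$.

\begin{edefi}[Entropic interpolation]
For $0<s<1$, $\mu^\e_s$ is the image of $\pi^\e$ under the Markov kernel
\begin{equation}\label{bridge}
(x,y)\mapsto\frac{p_{\e s}(x,z)\,p_{\e(1-s)}(y,z)}{p_\e(x,y)}\,\m(dz).
\end{equation}
\end{edefi}

We call \emph{Kantorovich potentials} any Borel functions $\varphi\in L^1(\mu_0)$ and $\psi\in L^1(\mu_1)$, with values in $\R\cup\{+\infty\}$ and $\R\cup\{-\infty\}$ respectively, such that
$$
\psi(y)\le\varphi(x)+\tfrac12\sd^2(x,y)\quad\text{for all }x,y,\qquad
\int\psi\,d\mu_1-\int\varphi\,d\mu_0=\tfrac12W_2^2(\mu_0,\mu_1).
$$
They exist by \cite[Thm.~5.10]{Vil}.

\subsubsection*{Finite dimensional spaces}

Assume now that $(X,\sd,\m)$ is an $\RCD(K,N)$ space with $N<\infty$. It is proper and geodesic, and it satisfies the Bishop-Gromov inequality and a local Poincar\'e inequality \cite{Raj}. There is an integer $1\le n\le N$, the \emph{essential dimension}, such that at $\m$-a.e.\ $x$ the only tangent space is $\R^n$ \cite{MN,BS} and
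\begin{equation}\label{theta}
\theta(x)=\lim_{r\to0}\frac{\m(B_r(x))}{\omega_nr^n}\quad\text{exists in }(0,\infty)
\end{equation}
\cite[Thm.~4.1]{AHT}. Here $\omega_n$ is the volume of the unit ball of $\R^n$. The tangent module has dimension $n$ \cite{GP}. The space is \emph{noncollapsed} if $\m$ is the Hausdorff measure $\mathcal H^N$, and then $n=N$ \cite{DPG}.

Once a point $x$ is fixed, we write
$$
B_r=B_r(x),\qquad \sd_x=\sd(x,\cdot),\qquad S=\tfrac12\sd_x^2,\qquad p_t=p_t(x,\cdot),\qquad \eta_t=-\log p_t .
$$
We have $|\nabla\sd_x|=1$ a.e., and $(t,y)\mapsto p_t(y)$ is locally Lipschitz on $(0,\infty)\times X$. For $\delta,t\in(0,1]$, the Gaussian bounds of \cite{JLZ} are
\begin{equation}\label{gauss}
C_\delta^{-1}\,e^{-\sd_x^2/(2-\delta)t}\le\m(B_{\sqrt t})\,p_t\le C_\delta\,e^{-\sd_x^2/(2+\delta)t}.
\end{equation}
For $t\le1$ and nonzero $f\ge0$ in $L^1\cap L^\infty$, the Hamilton inequality \cite{JZ} and the Li-Yau inequality \cite{Jia} give
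$$
t\,|\nabla\log T_tf|^2\le C\log\frac{\|f\|_\infty}{T_tf},\qquad
-\Delta\log T_tf\le\frac Ct+Ct\,|\nabla\log T_tf|^2 .
$$
Apply them to $p_t=T_{t/2}p_{t/2}$ and use \eqref{gauss}. For some $C_0=C_0(K,N)$ and all $t\le1$,
\begin{equation}\label{rough}
|\nabla\eta_t|^2\le C_0\Big(\frac1t+\frac{\sd_x^2}{t^2}\Big),\qquad
\Delta\eta_t\le C_0\,\frac{1+\sd_x^2}{t}.
\end{equation}

A \emph{test function} is a bounded Lipschitz function $f\in D(\Delta)$ with $\Delta f\in W^{1,2}$. We need the following facts from \cite{Sav} and \cite[Ch.~3]{Gig}. Test functions form an algebra, which is stable under composition with smooth maps vanishing at $0$ and contains $T_t(L^2\cap L^\infty)$ for $t>0$. Their gradients generate the tangent module, and their Hessians are in $L^2$. For two test functions, $\nabla f\cdot\nabla g$ belongs to $W^{1,2}$, with differential $\Hess f(\nabla g,\cdot)+\Hess g(\nabla f,\cdot)$. Finally, for test functions $f$ and $\rho\ge0$,
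\begin{equation}\label{bochner}
\int\Big(\tfrac12|\nabla f|^2\Delta\rho-\rho\,\nabla f\cdot\nabla\Delta f\Big)d\m\ge\int\big(|\Hess f|^2+K|\nabla f|^2\big)\rho\,d\m,
\end{equation}
where $|\Hess f|$ is the Hilbert-Schmidt norm.

\subsubsection*{Polar coordinates}

We call \emph{rays} the maximal minimizing unit speed geodesics $\gamma_\alpha$ issued from $x$, and we denote their lengths by $L_\alpha\in(0,\infty]$. Geodesics do not branch \cite{Den}, so the open arcs $\gamma_\alpha((0,L_\alpha))$ are pairwise disjoint.

\begin{ethm}[Cavalletti-Mondino \cite{CM}]\label{polar}
For every $x$ there are a probability measure $\q$ on the set of rays and a measurable family of positive, locally Lipschitz functions $h_\alpha$ on $(0,L_\alpha)$ such that
$$
\int f\,d\m=\int\!\!\int_0^{L_\alpha}f(\gamma_\alpha(r))\,h_\alpha(r)\,dr\,\q(d\alpha),\qquad f\ge0 .
$$
The distributional Laplacian of $S$ is a Radon measure. Its singular part is nonpositive, and its absolutely continuous part has density $1+rh_\alpha'(r)/h_\alpha(r)$ at $\gamma_\alpha(r)$.
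\end{ethm}

\section{Main results}\label{results}

We begin with the small noise limit for marginals of finite entropy. The expansion of the cost in (a) is of the kind obtained in \cite{EMR,MTV}, and we borrow from these papers the idea of smoothing the geodesic by the heat flow. What we need is (b), which says that Proposition~\ref{dg} becomes an equality in the limit.

\begin{ethm}[Asymptotic solution of the Schr\"odinger problem]\label{wkb}
Let $(X,\sd,\m)$ be an $\RCD(K,\infty)$ space. Let $\mu_s=\rho_s\m$ be the Wasserstein geodesic between $\mu_0,\mu_1\in\Pi$, let $(\varphi,\psi)$ be Kantorovich potentials, and set
$$
Q^\e(dx\,dy)=\sqrt{\rho_0(x)\rho_1(y)}\;e^{(\psi(y)-\varphi(x))/\e}\,R^\e(dx\,dy).
$$
Then, as $\e\to0$:
\begin{itemize}
\item[(a)] $\A^\e(\mu_0,\mu_1)=\frac12W_2^2(\mu_0,\mu_1)+o(\e)$, and $\pi^\e-Q^\e\to0$ in total variation;
\item[(b)] $e^{\psi/\e}\,T_\e\big(e^{-\varphi/\e}\sqrt{\rho_0}\big)\to\sqrt{\rho_1}$ in $L^2(\m)$;
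\item[(c)] $\mu_s^\e\to\mu_s$ in total variation, for every $0<s<1$.
\end{itemize}
\end{ethm}

\begin{proof}
Write $W=W_2(\mu_0,\mu_1)$ and $\CC_t=\A^t/t$. Fix an integer $k\ge1$, and let $\tau=\e/2k$ and $\nu_i=T_\tau\mu_{(2i+1)/2k}$ for $0\le i<k$. Apply Lemma~\ref{evi} below along the chain $\mu_0,\nu_0,\mu_{1/k},\nu_1,\dots,\mu_1$, which has $2k$ steps of duration $\tau$. It gives
$$
\CC_\e(\mu_0,\mu_1)\le c(\tau)\frac{W^2}{2k}+\sum_{i=0}^{k-1}\Big[\tfrac12H(\mu_{i/k})+\tfrac12H(\mu_{(i+1)/k})-H(\nu_i)\Big].
$$
As $\e\to0$, the first term is $W^2/2\e-KW^2/8k+o(1)$, and $\liminf H(\nu_i)\ge H(\mu_{(2i+1)/2k})$. Let $\delta_j=F(\frac{j+1}{2k})-F(\frac j{2k})$, with $F$ as in \eqref{convex}. The terms containing $K$ cancel, and $\delta_j$ is nondecreasing in $j$. Hence
$$
\limsup_{\e\to0}\Big[\CC_\e(\mu_0,\mu_1)-\frac{W^2}{2\e}\Big]\le\frac12\sum_{i=0}^{k-1}(\delta_{2i+1}-\delta_{2i})\le\frac12(\delta_{2k-1}-\delta_0).
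$$
Since $F$ is continuous at $0$ and $1$, the right-hand side tends to $0$ as $k\to\infty$.

Let $u_\e$ be the function on the left in (b). Proposition~\ref{dg} gives $\|u_\e\|_2\le1$, so the total mass $z_\e=\int u_\e\sqrt{\rho_1}\,d\m$ of $Q^\e$ is at most $1$. By the definition of $Q^\e$,
$$
\CC_\e(\mu_0,\mu_1)-\frac{W^2}{2\e}=H(\pi^\e|Q^\e)=H(\pi^\e|Q^\e/z_\e)+\log\frac1{z_\e}.
$$
The last two terms are nonnegative, so both tend to $0$. With Pinsker's inequality this proves (a). Statement (b) follows from $\|u_\e-\sqrt{\rho_1}\|_2^2\le2-2z_\e$.

For (c), let $\varphi_s=\inf_x[\varphi(x)+\sd^2(x,\cdot)/2s]$. This function is real valued and upper semicontinuous, and $\psi(y)\le\varphi_s(z)+\sd^2(z,y)/2(1-s)$. Along almost every geodesic $\gamma$ of the optimal plan we therefore have $\varphi_s(\gamma_s)=\varphi(\gamma_0)+s\,\sd^2(\gamma_0,\gamma_1)/2$. Thus $(s\varphi,s\varphi_s)$ and $(-(1-s)\psi,-(1-s)\varphi_s)$ are Kantorovich potentials for $(\mu_0,\mu_s)$ and $(\mu_1,\mu_s)$. The image of $Q^\e$ under the kernel \eqref{bridge} has density
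$$
e^{\varphi_s/\e}\,T_{\e s}\big(e^{-\varphi/\e}\sqrt{\rho_0}\big)\;\times\;e^{-\varphi_s/\e}\,T_{\e(1-s)}\big(e^{\psi/\e}\sqrt{\rho_1}\big).
$$
By (b), each factor tends to $\sqrt{\rho_s}$ in $L^2$, so the product tends to $\rho_s$ in $L^1$. We conclude with (a).
\end{proof}

\begin{elem}\label{evi}
For $\mu,\nu,\mu'\in\Pi$ and $s,t>0$,
\begin{align}
\CC_t(\mu,T_t\nu)&\le c(t)\,W_2^2(\mu,\nu)+\tfrac12\,[H(\mu)-H(T_t\nu)],\label{evi1}\\
\CC_{s+t}(\mu,\mu')&\le\CC_s(\mu,\nu)+\CC_t(\nu,\mu').\label{evi2}
\end{align}
\end{elem}

\begin{proof}
Inequality \eqref{evi1} is an integrated EVI, and its proof is the shifted composition argument of \cite{AC}. Draw $(x,y)$ from an optimal coupling of $\mu$ and $\nu$, then draw $z$ from $p_t(y,\cdot)\m$. The law $\pi$ of $(x,z)$ couples $\mu$ and $T_t\nu$. By \eqref{chain}, convexity of the relative entropy and \eqref{harnack}, we get $H(\pi|R^t)\le H(\mu)+c(t)W_2^2(\mu,\nu)$.

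For \eqref{evi2}, glue a coupling $\pi_1$ of $(\mu,\nu)$ and a coupling $\pi_2$ of $(\nu,\mu')$, independently given the middle variable $z$. With respect to $p_s(z,x)p_t(z,y)\,\m^{\otimes3}$, the resulting measure has entropy $H(\pi_1|R^s)+H(\pi_2|R^t)-H(\nu)$. Projecting on $(x,y)$ sends this reference measure to $R^{s+t}$ and does not increase the entropy.
\end{proof}

From now on $(X,\sd,\m)$ is an $\RCD(K,N)$ space with $N<\infty$ and essential dimension $n$. If \eqref{theta} holds at $x$, we set
$$
a_t=\theta(x)\,(2\pi t)^{n/2}\,e^{S/t}\,p_t .
$$

\begin{edefi}\label{good}
A point $x$ is \emph{good} if \eqref{theta} holds at $x$ and
\begin{itemize}
\item[(i)] $\sup_{B_{L\sqrt t}}|a_t-1|\to0$ as $t\to0$, for every $L>0$;
\item[(ii)] there are a constant $C$ and Borel sets $G_R\subset B_R$, $0<R\le1$, such that $\m(B_R\setminus G_R)\le CR^{n+1}$ and, for every test function $f$,
$$
\Delta f\le\sqrt n\,|\Hess f|+CR^{-1/2}|\nabla f|\qquad\text{a.e.\ on }G_R .
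$$
\end{itemize}
\end{edefi}

\begin{elem}\label{ae}
Almost every point is good. If the space is noncollapsed, every point is good.
\end{elem}

\begin{proof}
Under pointed measured Gromov-Hausdorff convergence of $\RCD(K,N)$ spaces, heat kernels converge along converging sequences of points \cite[Thm.~3.3]{AHT}. Rescaling by $\sqrt t$ gives (i) wherever \eqref{theta} holds and the tangent space is $\R^n$.

We turn to (ii). Let $f_1,\dots,f_n$ be test functions. Let $D$ be the determinant of the matrix $(\nabla f_i\cdot\nabla f_j)$, let $D_{ij}$ be its cofactors, and let $Y_j=\sum_iD_{ij}\nabla f_i$. Then $D\in W^{1,2}\cap L^\infty$, and $Y_j$ is bounded with divergence in $L^2$. Since $Y_j\cdot\nabla f_k=D\delta_{jk}$, the fields $Y_j$ vanish on $\{D=0\}$. On $\{D>0\}$, the families $(\nabla f_j)$ and $(Y_j/D)$ are dual bases of the tangent module. Hence, for any test function $f$, almost everywhere,
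$$
D\,\nabla f=\sum_j(\nabla f\cdot\nabla f_j)\,Y_j,\qquad D\tr\Hess f=\sum_j\Hess f(\nabla f_j,Y_j).
$$
Take the divergence of the first identity and subtract the second:
$$
D\,|\Delta f-\tr\Hess f|\le b\,|\nabla f|,\qquad
b=|\nabla D|+\sum_j\big(|\Hess f_j||Y_j|+|\nabla f_j||\dive Y_j|\big)\in L^2(\m).
$$
Countably many sets of the form $\{D>0\}$ cover almost all of $X$. So we may assume that $D(x)>0$ and that $x$ is a Lebesgue point of $D$ and $b^2$. Since $|\nabla D|\le b$, the Poincar\'e inequality, summed over dyadic balls, gives $\int_{B_R}|D-D(x)|\,d\m\le CR^{n+1}$. We also have $\int_{B_R}b^2d\m\le CR^n$. By Markov's inequality and $|\tr\Hess f|\le\sqrt n|\Hess f|$, the sets
$$
G_R=B_R\cap\{D>D(x)/2\}\cap\{b\le R^{-1/2}\}
$$
satisfy (ii).

On a noncollapsed space $\Delta f=\tr\Hess f$ \cite{Han,DPG}, so (ii) holds with $G_R=B_R$. Moreover \eqref{theta} holds at every $x$, and every tangent space at $x$ is a metric cone, with measure $\mathcal H^n$ and density $\theta(x)$ at the tip \cite{DPG}. Radial functions on such a cone have the Euclidean radial Laplacian. The heat kernel from the tip is therefore the Gaussian divided by $\theta(x)$, and (i) follows as before.
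\end{proof}

In the sequel $x$ is a good point, and constants may depend on it. Note that $C^{-1}r^n\le\m(B_r)$ for $r\le1$, and $\m(B_r)\le Cr^ne^{Cr}$ for all $r$.

In the next theorem it is essential that $t$ may be arbitrarily small compared with $r^2$. The proof runs the $\Gamma_2$ computation of \cite{BL,Leo17,Rip} along an entropic interpolation issued from $\delta_x$, after checking that this interpolation stays mostly in the sets $G_R$.

\begin{ethm}[Li-Yau inequality with the essential dimension]\label{liyau}
Let $x$ be a good point. There are $\beta>0$ and $C$ such that, whenever $0<t\le r^2\le1$,
\begin{equation}\label{ly}
\int_{B_r}(t\Delta\eta_t-n)_+\,d\m\le C\,r^{n+\beta}.
\end{equation}
Moreover, for $r\le1$ and every Lipschitz function $\zeta:X\to[0,1]$ vanishing outside $B_r$,
\begin{equation}\label{lap}
-\int\nabla S\cdot\nabla\zeta\,d\m-n\int\zeta\,d\m\le C\,r^{n+\beta}.
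\end{equation}
\end{ethm}

\begin{proof}
Let $\Omega=B_r\cap\{t\Delta\eta_t>n\}$ and, for $0<u\le t$,
$$
g_u=T_{t-u}\big(r^{-n}\mathbf 1_\Omega/p_t\big),\qquad\rho_u=p_u\,g_u .
$$
The mass of $\rho_u$ is $r^{-n}\m(\Omega)\le C$, and $\rho_t=r^{-n}\mathbf 1_\Omega$. After normalization, $(\rho_u)$ is the entropic interpolation between $\delta_x$ and the uniform measure on $\Omega$. We have
\begin{equation}\label{system}
\partial_u\eta_u=\tfrac12\Delta\eta_u-\tfrac12|\nabla\eta_u|^2,\qquad
\partial_u\rho_u=-\tfrac12\Delta\rho_u-\dive(\rho_u\nabla\eta_u).
\end{equation}

\emph{Step 1: second moment.} Let $y\in B_r$ and $\sd_x(z)\ge3r$. Since $u\le t\le\sd_x^2(z)$, the bounds \eqref{gauss} with $\delta=1$ give
$$
p_u(z)\le Cu^{-n/2}e^{-\sd_x^2(z)/3u}\le Ct^{-n/2}e^{-\sd_x^2(z)/4t},\qquad p_t(y)\ge C^{-1}t^{-n/2}e^{-\sd_x^2(z)/9t}.
$$
Hence $\sd_x^2(z)\,p_u(z)/p_t(y)\le Ct$. So $\sd_x^2$ has mean at most $9r^2+Ct$ under the probability density $p_u\,p_{t-u}(y,\cdot)/p_t(y)$. Integrating over $y\in\Omega$, and then using \eqref{rough}, we find
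\begin{equation}\label{moment}
\int\sd_x^2\,\rho_u\,d\m\le Cr^2,\qquad u^2\int|\nabla\eta_u|^2\rho_u\,d\m\le Cr^2 .
\end{equation}

\emph{Step 2: density.} Let $M=M(u)=r^{-n}(t/u)^{C_0}$. Choose a smooth convex function $\Phi$, vanishing on $(-\infty,1]$, with $0\le\Phi'\le1$ and $\Phi(s)\ge s-2$. For $u<t$ the function $\Phi(\rho_u/M)$ is Lipschitz, and it has bounded support by \eqref{gauss}. We use \eqref{system} and integrate by parts. The Laplacian of $\rho_u$ contributes a nonpositive term, and we obtain
$$
-\frac d{du}\int M\,\Phi\Big(\frac{\rho_u}M\Big)d\m\le\int\Big[\rho_u\Phi'\Big(\frac{\rho_u}M\Big)-M\Phi\Big(\frac{\rho_u}M\Big)\Big]\Big(\Delta\eta_u-\frac{C_0}u\Big)d\m .
$$
The square bracket lies between $0$ and $\rho_u$. By \eqref{rough} and \eqref{moment}, the right-hand side is at most $Cr^2/u$. Since $\rho_t\le M(t)$, we deduce
\begin{equation}\label{density}
\int(\rho_u-2M(u))_+\,d\m\le Cr^2\log(t/u).
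\end{equation}

\emph{Step 3: convexity.} For $\delta>0$ set $\eta_u^\delta=-\log(1+p_u/\delta)$ and $\rho^\delta_u=(p_u+\delta)g_u$. For $0<u<t$ these are test functions, and they also solve \eqref{system}. Locally in $u$, the functions $p_u$ and $g_u$ are uniformly bounded and uniformly Lipschitz, and they form smooth curves in $D(\Delta)$. Hence $\eta^\delta_u$ and $\rho_u^\delta$ are continuous in $D(\Delta)$ and $C^1$ in $L^2$. It follows that $P(u)=\int\rho_u^\delta\,\Delta\eta_u^\delta\,d\m$ is $C^1$ on $(0,t)$. It is also continuous at $u=t$. By \eqref{system} and \eqref{bochner},
\begin{align*}
P'(u)&=\int\big(\partial_u\eta_u^\delta\,\Delta\rho_u^\delta+\Delta\eta_u^\delta\,\partial_u\rho_u^\delta\big)d\m
=-\int\Big(\tfrac12|\nabla\eta_u^\delta|^2\Delta\rho_u^\delta-\rho_u^\delta\,\nabla\eta_u^\delta\cdot\nabla\Delta\eta_u^\delta\Big)d\m\\
&\le-\int\big(|\Hess\eta_u^\delta|^2+K|\nabla\eta_u^\delta|^2\big)\rho_u^\delta\,d\m .
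\end{align*}
With $\lambda=p_u/(p_u+\delta)$, we have
$$
\nabla\eta_u^\delta=\lambda\nabla\eta_u,\qquad\Delta\eta_u^\delta=\lambda\Delta\eta_u-\lambda(1-\lambda)|\nabla\eta_u|^2,
$$
so $\eta_u^\delta$ satisfies \eqref{rough} too. Fix $R\le1$. We bound $\Delta\eta_u^\delta$ by Definition~\ref{good}(ii) on $G_R$, and by \eqref{rough} elsewhere. Since $2u\sqrt n\,h-u^2h^2\le n$ for every real $h$, we get $(u^2P)'\le\int(n+\Xi_u)\rho_u^\delta\,d\m$, where
$$
\Xi_u=CuR^{-1/2}|\nabla\eta_u|+|K|u^2|\nabla\eta_u|^2+2C_0(1+\sd_x^2)\,\mathbf 1_{X\setminus G_R}.
$$
Integrate over $[\sigma t,t]$, with $0<\sigma\le1$, bound $P(\sigma t)$ by \eqref{rough}, and let $\delta\to0$. The passage to the limit is justified because $\Xi_u\le C_R(1+\sd_x^2)$, the second moments of $g_u$ are bounded, and $\Delta\eta_t^\delta\to\Delta\eta_t$ boundedly on $B_r$. After division by $t$ and use of \eqref{moment}, this gives
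\begin{equation}\label{almost}
r^{-n}\int_\Omega(t\Delta\eta_t-n)\,d\m\le C\sigma+\sup_{\sigma t\le u\le t}\int\Xi_u\,\rho_u\,d\m .
\end{equation}

\emph{Step 4: conclusion.} We use \eqref{moment} for the gradient terms, for the term in $\sd_x^2$ and for the mass of $\rho_u$ outside $B_R$. We use \eqref{density} for its mass in $B_R\setminus G_R$. The right-hand side of \eqref{almost} is then at most
$$
C\Big[\sigma+rR^{-1/2}+r^2R^{-2}+r^{-n}R^{n+1}\sigma^{-C_0}+r^2\log(1/\sigma)\Big].
$$
Take $\beta=1/(n+2+C_0)$, $\sigma=r^\beta$ and $R=r^{1-\beta}$. Each term is $O(r^\beta)$, which proves \eqref{ly}.

By \eqref{gauss} and \eqref{rough}, $t\eta_t\to S$ locally uniformly as $t\to0$, with locally bounded gradients. The gradients thus converge weakly in $L^2_{loc}$. The left-hand side of \eqref{lap} is then the limit of $\int\zeta\,(t\Delta\eta_t-n)\,d\m$, and \eqref{lap} follows from \eqref{ly}.
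\end{proof}

We can now prove the main theorem. We use the polar coordinates of Theorem~\ref{polar}.

\begin{ethm}[Heat kernel asymptotics]\label{main}
Let $(X,\sd,\m)$ be an $\RCD(K,N)$ space with $N<\infty$ and essential dimension $n$. The following holds for $\m$-a.e.\ $x$, and for every $x$ if the space is noncollapsed.
\begin{itemize}
\item[(a)] For $\q$-a.e.\ ray issued from $x$, the limit $c_\alpha=\lim_{r\to0}h_\alpha(r)/r^{n-1}$ exists in $(0,\infty)$. Hence
$$
J_x(\gamma_\alpha(r))=\frac{h_\alpha(r)}{c_\alpha r^{n-1}}
$$
defines $\m$-a.e.\ a positive and finite function.
\item[(b)] For every $R>0$,
$$
\lim_{t\to0}\int_{B_R(x)}\bigg|(2\pi t)^{n/2}\,e^{\sd^2(x,y)/2t}\,p_t(x,y)-\frac1{\theta(x)\sqrt{J_x(y)}}\bigg|^2\m(dy)=0 .
$$
\end{itemize}
\end{ethm}

\begin{proof}
By Lemma~\ref{ae}, it is enough to consider a good point $x$. Fix $R>0$ and $0<s<1$. The semigroup property reads
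\begin{equation}\label{semigroup}
a_t=s^{-n/2}\,U_ta_{st},\qquad\text{where}\quad U_tu=e^{S/t}\,T_{(1-s)t}\big(e^{-S/st}u\big).
\end{equation}

\emph{Step 1: localization.} By the triangle inequality,
$$
\ell(z,y)=\frac{S(z)}s+\frac{\sd^2(z,y)}{2(1-s)}-S(y)\ge0,
$$
with equality if and only if $z$ is the point of parameter $s$ on a geodesic from $x$ to $y$. Proposition~\ref{dg} shows that $U_t$ is a contraction of $L^2(\m)$. Let $E(z)=\min_{y\in\bar B_R}\ell(z,y)$. The same proposition, applied with $\varphi=(S/s-E)/t$ and with $\psi$ equal to $S/t$ on $\bar B_R$ and to $-\infty$ elsewhere, gives
\begin{equation}\label{local}
\|U_tu\|_{L^2(B_R)}\le\|e^{-E/t}u\|_2 .
\end{equation}
The function $E$ is continuous and $E\ge S/s-R^2/2$. Its zero set $Z$ is contained in $\bar B_{sR}$. As $X$ is proper, there is $\kappa>0$ such that
\begin{equation}\label{growth}
E\ge\kappa\,\sd_x^2\qquad\text{outside }B_{2sR}.
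\end{equation}

\emph{Step 2: the limit of $U_t\mathbf 1_Z$.} Since geodesics do not branch, $Z$ coincides up to a null set with $\{\gamma_\alpha(sr):0<r<\min(L_\alpha,R)\}$. By Theorem~\ref{polar}, the dilation $\gamma_\alpha(sr)\mapsto\gamma_\alpha(r)$ sends $\mathbf 1_Z\m$ to $j_s\mathbf 1_{B_R}\m$, where
$$
j_s(\gamma_\alpha(r))=\frac{s\,h_\alpha(sr)}{h_\alpha(r)} .
$$
Let $\Omega_k=B_R\cap\{j_s\le k\}$, and let $Z_k\subset Z$ be its preimage under the dilation. For large $k$, the probability measures $\mathbf 1_{Z_k}\m/\m(Z_k)$ and $j_s\mathbf 1_{\Omega_k}\m/\m(Z_k)$ belong to $\Pi$. Because $\ell$ vanishes on the graph of the dilation, $\varphi=(1-s)S/s$ and $\psi=(1-s)S$ are Kantorovich potentials for them. Theorem~\ref{wkb}(b), with $\e=(1-s)t$, gives $U_t\mathbf 1_{Z_k}\to\sqrt{j_s}\,\mathbf 1_{\Omega_k}$ in $L^2$. Letting $k\to\infty$ and using that $U_t$ is a contraction, we get
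\begin{equation}\label{transport}
U_t\mathbf 1_Z\xrightarrow[t\to0]{}\sqrt{j_s}\,\mathbf 1_{B_R}\qquad\text{in }L^2(\m).
\end{equation}

\emph{Step 3: convergence of $a_t$.} With $B=B_{2sR}$, write
$$
a_{st}=\mathbf 1_Z+\mathbf 1_{B\setminus Z}+a_{st}\mathbf 1_{X\setminus B}+(a_{st}-1)\mathbf 1_B,
$$
and insert this in \eqref{semigroup}. The first term is treated by \eqref{transport}. The contribution of the second tends to $0$ in $L^2(B_R)$, by \eqref{local} and dominated convergence. So does that of the third, by \eqref{local}, \eqref{growth} and Lemma~\ref{pole}(i) below with $r=1$. For the fourth we use that $U_t$ is a contraction. With $A_s=\sqrt{s^{-n}j_s}$, we obtain
$$
\limsup_{t\to0}\|a_t-A_s\|_{L^2(B_R)}\le s^{-n/2}\limsup_{t\to0}\|a_t-1\|_{L^2(B_{2sR})}=:\varpi(s).
$$
By Lemma~\ref{pole}(ii), $\varpi(s)\to0$ as $s\to0$. The inequality above implies $\|A_s-A_{s'}\|_{L^2(B_R)}\le\varpi(s)+\varpi(s')$. Therefore $A_s$ converges in $L^2(B_R)$ to some function $A$ as $s\to0$, and $a_t\to A$ in $L^2(B_R)$ as $t\to0$.

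\emph{Step 4: identification of $A$.} Inequality \eqref{lap} says that the positive part of the measure $\Delta S-n\m$ gives mass at most $Cr^{n+\beta}$ to $B_r$. By Theorem~\ref{polar} and a dyadic decomposition,
$$
\int\!\!\int_0^{\min(L_\alpha,1)}\Big(\frac d{dr}\frac{h_\alpha(r)}{r^{n-1}}\Big)_+dr\,\q(d\alpha)=\int_{B_1}\sd_x^{-n}\,d(\Delta S-n\m)_+\le C\sum_{k\ge0}2^{-k\beta}<\infty .
$$
Hence $c_\alpha$ exists in $[0,\infty]$ for $\q$-a.e.\ $\alpha$. Now
$$
A_s^2(\gamma_\alpha(r))=\frac{h_\alpha(sr)}{(sr)^{n-1}}\,\frac{r^{n-1}}{h_\alpha(r)},\qquad\text{so}\qquad A^2(\gamma_\alpha(r))=\frac{c_\alpha r^{n-1}}{h_\alpha(r)}\quad\m\text{-a.e.}
$$
Since $A$ is finite a.e., so is $c_\alpha$. It only remains to show that $A>0$ a.e.

\emph{Step 5: positivity.} Let $z$ be a midpoint of $x$ and $y$, and let $\nu=p_{t/2}(z,\cdot)\m$. Apply Jensen's inequality, with respect to $\nu$, to $p_t(x,y)=\int p_{t/2}(x,\cdot)\,p_{t/2}(y,\cdot)\,d\m$. By \eqref{harnack},
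$$
\log p_t(x,y)\ge H(\nu)-H\big(\nu\,\big|\,p_{t/2}(x,\cdot)\m\big)-H\big(\nu\,\big|\,p_{t/2}(y,\cdot)\m\big)\ge H(\nu)-\tfrac12c(t/2)\,\sd^2(x,y).
$$
For $t\le1$, the upper bound in \eqref{gauss} and the Bishop-Gromov inequality give $\int\sd_z^2\,d\nu\le Ct$. The lower bound then gives $H(\nu)\ge-C-\log\m(B_{\sqrt t}(z))$, with $C=C(K,N)$. As $c(t/2)=1/t+O(1)$,
\begin{equation}\label{lower}
a_t(y)\ge\theta(x)\,e^{-C(1+\sd^2(x,y))}\,\frac{t^{n/2}}{\m(B_{\sqrt t}(z))}.
\end{equation}
The set where \eqref{theta} fails meets $\q$-a.e.\ ray in a Lebesgue null set. So for $\m$-a.e.\ $y=\gamma_\alpha(r)$, property \eqref{theta} holds at $z=\gamma_\alpha(r/2)$, and $\liminf_{t\to0}a_t(y)>0$. Since $a_t\to A$ a.e.\ along a sequence, $A>0$ a.e.
\end{proof}

\begin{elem}[Behaviour near the pole]\label{pole}
Let $x$ be a good point. Then
\begin{itemize}
\item[(i)] $\displaystyle\limsup_{t\to0}\int e^{-\sd_x^2/r^2}a_t^2\,d\m\le\theta(x)\,\pi^{n/2}r^n$ for every $r>0$;
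\item[(ii)] $\displaystyle\lim_{r\to0}\,\limsup_{t\to0}\,r^{-n}\int_{B_r}(a_t-1)^2\,d\m=0$.
\end{itemize}
\end{elem}

\begin{proof}
By \eqref{theta} and the bound $\m(B_r)\le Cr^ne^{Cr}$,
\begin{equation}\label{volume}
\lim_{r\to0}r^{-n}\int e^{-\sd_x^2/r^2}d\m=\theta(x)\pi^{n/2},\qquad
\lim_{L\to\infty}\limsup_{r\to0}\,r^{-n}\int_{X\setminus B_{Lr}}e^{-\sd_x^2/r^2}d\m=0 .
\end{equation}

(i) Let $I(t,r)=r^{-n}\int e^{-\sd_x^2/r^2}a_t^2\,d\m$. For fixed $\Lambda>0$,
\begin{equation}\label{blowup}
\lim_{t\to0}I\big(t,\sqrt{(1+\Lambda)t}\big)=\theta(x)\pi^{n/2}.
\end{equation}
Indeed, on $B_{L\sqrt t}$ we can use Definition~\ref{good}(i). The tail is controlled by \eqref{volume}, since \eqref{gauss} gives $a_t^2\le C_\Lambda\exp\big(\sd_x^2/2(1+\Lambda)t\big)$.

For $\tau>0$, Proposition~\ref{dg} shows that $t\mapsto\int e^{\sd_x^2/(t+\tau)}p_t^2\,d\m$ is nonincreasing. Up to a factor independent of $t$, this quantity is
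$$
(1+\tau/t)^{n/2}\,I\big(t,\sqrt{t+t^2/\tau}\big).
$$
Given $r$ and $t<r^2$, choose $\tau=t^2/(r^2-t)$, so that $t+t^2/\tau=r^2$. For small $t$ we have $\Lambda\tau\le t$, and therefore
$$
I(t,r)\le(1+1/\Lambda)^{n/2}\,I\big(\Lambda\tau,\sqrt{(1+\Lambda)\Lambda\tau}\big).
$$
Let $t\to0$, use \eqref{blowup}, and then let $\Lambda\to\infty$. This proves (i).

(ii) We first show that, for $r\le1/2$,
\begin{equation}\label{deficit}
\limsup_{t\to0}\,r^{-n}\int_{B_r}(1-a_t)_+\,d\m\le Cr^\beta .
\end{equation}
Let $\mathcal D=\partial_u+u^{-1}\nabla S\cdot\nabla$. From the equation for $\eta_u$ and $|\nabla S|^2=2S$, we get
$$
\mathcal D\log a_u=\frac{n-u\Delta\eta_u}{2u}+\frac12\Big|\nabla\eta_u-\frac{\nabla S}u\Big|^2 .
$$
The locally Lipschitz function $w_u=(1-a_u)_+$ takes values in $[0,1]$, and it thus satisfies $\mathcal Dw_u\le(u\Delta\eta_u-n)_+/2u$ almost everywhere.

Let $t\le r^2$, $v=r/t$ and $t_0=v^{-2}\le t$. Take a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\chi_u=\chi(\sd_x/vu)$ satisfies $\mathcal D\chi_u=0$. The function $V(u)=(vu)^{-n}\int w_u\chi_u\,d\m$ is Lipschitz on $[t_0,t]$, and
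$$
V'(u)\le\frac{(vu)^{-n}}u\bigg[-\int\nabla S\cdot\nabla(w_u\chi_u)\,d\m-n\int w_u\chi_u\,d\m+\frac12\int_{B_{2vu}}(u\Delta\eta_u-n)_+\,d\m\bigg].
$$
On this interval $u\le(2vu)^2\le1$. Both estimates of Theorem~\ref{liyau} apply with radius $2vu$, and they give $V'(u)\le C(vu)^\beta/u$. Hence $V(t)\le V(t_0)+Cr^\beta$. Since $vt_0=\sqrt{t_0}$, Definition~\ref{good}(i) shows that $V(t_0)\to0$ as $t\to0$. This proves \eqref{deficit}.

Finally, integrate the inequality $(a_t-1)^2\le(a_t^2-1)+2(1-a_t)_+$ against $r^{-n}e^{-\sd_x^2/r^2}\m$, and let $t\to0$ and then $r\to0$. The upper limit of the first term is nonpositive, by (i) and \eqref{volume}. That of the second is zero: use \eqref{deficit} on $B_{Lr}$ and \eqref{volume} outside, and let $L\to\infty$. Since $e^{-\sd_x^2/r^2}\ge e^{-1}$ on $B_r$, we obtain (ii).
\end{proof}

Theorem~\ref{main} has consequences that do not involve the heat kernel. For a compact set $\Omega$, let $Z_s(x,\Omega)$ be the set of points of parameter $s$ on geodesics from $x$ to $\Omega$. The curvature-dimension condition bounds its measure from below by a multiple of $s^N$. The first item below gives the exact rate. The second is the reciprocity law for the Jacobian, which on a manifold comes from the Jacobi equation. The third returns to the Schr\"odinger problem with a Dirac marginal.

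\begin{ecor}\label{cor}
Let the space and the point $x$ be as in Theorem~\ref{main}.
\begin{itemize}
\item[(i)] For every compact set $\Omega$ of positive measure,
$$
\lim_{s\to0}\frac{\m(Z_s(x,\Omega))}{s^n}=\int_\Omega\frac{d\m}{J_x}\in(0,\infty).
$$
\item[(ii)] The function $(x,y)\mapsto\theta(x)^2J_x(y)$ has a jointly measurable version which is symmetric.
\item[(iii)] If the space is noncollapsed and $\nu$ is a probability measure with bounded density and bounded support, then as $\e\to0$,
$$
H\big(\nu\,\big|\,p_\e(x,\cdot)\m\big)=\frac{W_2^2(\delta_x,\nu)}{2\e}+\frac n2\log(2\pi\e)+H(\nu)+\log\theta(x)+\frac12\int\log J_x\,d\nu+o(1).
$$
\end{itemize}
\end{ecor}

\begin{proof}
As in Step 2 of the proof of Theorem~\ref{main}, $s^{-n}\m(Z_s(x,\Omega))=\int_\Omega A_s^2\,d\m$. Since $A_s\to J_x^{-1/2}$ in $L^2(\Omega)$, we get (i).

The continuous symmetric functions $(2\pi t)^{n/2}e^{\sd^2/2t}p_t$ converge locally in measure in $y$ for a.e.\ $x$. By Fubini's theorem and dominated convergence they are locally Cauchy in measure on $X\times X$. Their limit is symmetric, and for a.e.\ $x$ it agrees a.e.\ with $\theta(x)^{-1}J_x^{-1/2}$. This gives (ii).

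On a noncollapsed space $\m(B_r(z))\le Cr^n$ for all $z$ and all $r\le1$ \cite{DPG}. By \eqref{lower}, $a_t$ is then bounded below by a positive constant on bounded sets, uniformly in $t\le1$. So $\log a_t\to-\frac12\log J_x$ in $L^2_{loc}$, and integration against $\nu$ gives (iii).
\end{proof}

\begin{erem}
Some points $x$ must be excluded in the collapsed case. On $[0,\infty)$ with $\m=y^{N-1}dy$ and $N>1$ we have $n=1$, whereas $p_t(0,y)=c_N\,t^{-N/2}e^{-y^2/2t}$.

The exponent $2$ in Theorem~\ref{main}(b) is the largest one that works in all dimensions. On the sphere $\mathbb S^n$, $n\ge2$, the limit $(\sd_x/\sin\sd_x)^{(n-1)/2}$ is not in $L^p$ for $p\ge2n/(n-1)$.

The theorem implies that \eqref{classical} holds for almost every pair $(x,y)$ along a sequence of times tending to $0$. We have not proved almost everywhere convergence along all times.
\end{erem}

\end{document}
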